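\documentclass[12pt]{article}
\usepackage{a4,parskip,amsmath,amssymb,theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\dbar{\overline{\partial}}
\def\dist{\operatorname{dist}}
\def\qed{$\Box$}

\begin{document}

\title{\bf A short proof of the Hartogs extension criterion for unbounded domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Omega\subset\C^n$, $n\geq 2$, be a possibly unbounded domain whose boundary is smooth and connected. Boggess, Dwilewicz and Porten proved that all CR distributions on $\partial\Omega$ extend holomorphically to $\Omega$ exactly when $\C^n\setminus\overline\Omega$ has $\C^n$ as its envelope of holomorphy. We give a short proof of this theorem. If the envelope is not $\C^n$, we obtain a CR distribution without extension from a single $\dbar$-equation, by correcting either a cut-off function or the function $\bar z_n/|z|^2$. The versions for collars and for Stein manifolds are recovered as well.
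\end{abstract}

\section{Introduction}

In what follows, $\Omega=\Omega^-$ is a domain in $\C^n$, $n\geq2$, lying on one side of its boundary $M$, a nonempty connected $C^\infty$ hypersurface. The other side $\Omega^+=\C^n\setminus\overline\Omega$ is then connected too. For bounded $\Omega$, CR functions on $M$ extend holomorphically to $\Omega$ by the Hartogs--Bochner theorem, and so do CR distributions \cite{St}. For unbounded $\Omega$ this can fail: if $\Omega$ contains the hyperplane $\{z_n=0\}$, the restriction of $1/z_n$ to $M$ does not extend. The literature on unbounded domains is surveyed in \cite{BDP}.

A holomorphic function $f$ on a domain $D$ has \emph{polynomial growth} if every $p\in\partial D$ has a neighborhood in which
\[
|f(z)|\leq C\dist(z,\partial D)^{-k},
\]
where $C$ and $k$ may depend on $p$. For $D=\Omega^\pm$, such a function has a boundary value $bf$, which is a CR distribution on $M$ (see Section 2).

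\begin{defi}\label{def}
\emph{Hartogs extension} holds for $\Omega$ if each CR distribution on $M$ equals $bf$ for some $f\in\cO(\Omega)$ of polynomial growth.
\end{defi}

The purpose of this note is to simplify the proof of the following result.

\begin{thm}\label{main} {\bf (Main Theorem; Boggess--Dwilewicz--Porten \cite{BDP})}
Hartogs extension holds for $\Omega$ precisely when the envelope of holomorphy of $\Omega^+$ is $\C^n$.
\end{thm}

The two complements given in \cite{BDP} also follow quickly. One replaces $\Omega^+$ by a collar of $M$ (Theorem \ref{collar}). The other concerns Stein manifolds.

\begin{thm}\label{main-stein} {\bf (cf.~Theorem \ref{stein})}
In Theorem \ref{main}, $\C^n$ may be replaced by any connected Stein manifold of dimension at least $2$.
\end{thm}

The difficulty in Theorem \ref{main} is necessity, which calls for a function on $\Omega^+$ that is not entire and yet has polynomial growth. In \cite{BDP}, the envelope is first analysed by means of its abstract boundary and Kerner's theorem on fundamental groups. If it is multi-sheeted, a separation theorem for functions of restricted growth \cite[Proposition 2.5.5]{JP} is applied. If it is univalent, one uses a function that is unbounded at a boundary point. Nacinovich and Porten \cite[Section 3]{NP} construct this function as a recursively chosen series of peak functions, whose norms are controlled by \cite[Proposition 2.5.4]{JP}. The passage between holomorphic functions and CR distributions relies on hypoanalytic wave front sets, Baouendi--Treves approximation and a quoted jump theorem.

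We keep the general plan of \cite{BDP}, but use none of these tools. The main observation is that one need not approach the boundary of the envelope at all. Suppose that the envelope is univalent, misses the origin and meets the $z_n$-axis. A function that equals $1/z_n$ on this intersection cannot be entire, and we get one of polynomial growth by correcting $\bar z_n/|z|^2$ with H\"ormander's estimate. The same correction, applied to a cut-off function, excludes several sheets. On $M$, one elementary lemma serves both directions of the theorem. Beyond standard distribution theory and the vanishing of $H^1(\C^n,\cO)$, we quote only the textbook facts (A) and (B) of Section 2, which also underlie the earlier proof.

The individual devices are classical. Forcing interpolation by a logarithmic pole in the weight goes back to Bombieri \cite{Bo}. The $L^2$ construction of functions of polynomial growth goes back to H\"ormander \cite{H3}, Skoda \cite{Sk} and Pflug \cite{Pf}. The functions $\bar z_j/|z|^2$ are the usual starting point for division problems \cite{H3}, and extension from linear slices is used for the Levi problem in \cite[Section 4.2]{H1}. The statement of Proposition \ref{temp} also follows from \cite[Section 2.5]{JP}; our contribution is the short route to it and to Theorem \ref{main}.

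Section 2 contains the preliminaries and the lemma on boundary values. Sufficiency is proved in Section 3 and necessity in Section 4. Sections 5 and 6, which treat collars and Stein manifolds, are not needed for Theorem \ref{main}.

\section{Preliminaries}

{\bf Riemann domains.}
A Riemann domain is a connected complex manifold $X$ with a locally biholomorphic map $\pi:X\to\C^n$. We use $z=\pi(x)$ as coordinates, write $d\lambda$ for the lifted Lebesgue measure, and put $|\sum\alpha_j\,d\bar z_j|^2=\sum|\alpha_j|^2$. Let $\rho(x)$ be the supremum of all $r\leq1$ such that $\pi$ maps a neighborhood of $x$ biholomorphically onto the ball of radius $r$ about $\pi(x)$. The function $\rho$ is positive and continuous. For a domain $X\subset\C^n$ it equals $\min(1,\dist(\cdot,\partial X))$. We use two standard results.

{\bf (A)} (Cartan--Thullen, Oka; see \cite[Section 5.4]{H1}, \cite{JP}.) \emph{The envelope of holomorphy of a domain $D\subset\C^n$ is a Stein Riemann domain. It contains $D$ as an open subset on which $\pi$ is the identity, and all functions in $\cO(D)$ extend to it. On every Stein Riemann domain, $-\log\rho$ is plurisubharmonic.}

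{\bf (B)} (H\"ormander's estimate; for this form see \cite[Corollary 5.3]{De}.) \emph{Let $X$ be a Stein Riemann domain and $\psi\not\equiv-\infty$ a plurisubharmonic function on $X$. If $\alpha$ is a smooth $\dbar$-closed $(0,1)$-form for which the right side below is finite, there is $w\in L^2_{\rm loc}(X)$ with $\dbar w=\alpha$ and}
\[
\int_X|w|^2e^{-\psi-|z|^2}d\lambda\leq c_n\int_X|\alpha|^2e^{-\psi-|z|^2}d\lambda .
\]

\medskip

{\bf CR distributions.}
Near a point of $M$, choose holomorphic coordinates in which $M$ is a graph $y_n=h(s)$, where $s=(z_1,\ldots,z_{n-1},x_n)$. Put $t=y_n-h(s)$. We work in a box $Q=S\times(-\tau,\tau)$ of the coordinates $(s,t)$, with $\Omega^\pm\cap Q=\{\pm t>0\}$. Note that $\dbar t$ vanishes nowhere and that its coefficients depend only on $s$.

For a smooth function $u$ on $M$, let $T_u=u\,\dbar{\bf 1}_{\Omega^+}$. This is a $(0,1)$-current supported in $M$. In $Q$ it is given by
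\[
T_u=u(s)\,\delta(t)\,\dbar t .
\]
The formula extends continuously to distributions $u\in\cD'(M)$, and by density it remains independent of the chart. Clearly $T_u=0$ only if $u=0$. Since $\dbar T_u=\delta(t)\,\dbar u\wedge\dbar t$, the tangential Cauchy--Riemann equations for $u$ say exactly that $\dbar T_u=0$.

\medskip

{\bf Boundary values and jumps.}
Write $f_t(s)=f(s,t)$. If $f\in\cO(\Omega^\pm)$ has polynomial growth, then $f_t$ converges in $\cD'(S)$ as $t\to0^\pm$, and the local limits form a CR distribution $bf$ on $M$; see \cite[Theorem 7.2.6]{BER} and \cite[Section 2]{BDP}. This is the boundary value meant in Definition \ref{def}.

The next lemma is known in substance. Its proof uses Martineau's canonical extension and Bell's mean value argument, for both of which see \cite[Section 2]{CS}.

\begin{lem}\label{jump}
Let $f\in\cO(\C^n\setminus M)$ and $f^\pm=f|_{\Omega^\pm}$.

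{\bf a)} If $f^\pm$ have polynomial growth and $bf^+=bf^-$, then $f$ extends to an entire function.

{\bf b)} If $f$ is the restriction of a distribution $F$ on $\C^n$ with $\dbar F=T_u$, then $f^\pm$ have polynomial growth and $u=bf^+-bf^-$.
\end{lem}

{\bf Proof:}
Both claims are local, so we work in $Q$. Assume first that $f^\pm$ have polynomial growth, and put $f^\epsilon(s,t)=f(s,t+\epsilon\operatorname{sgn}t)$. A shift in $t$ is a translation of $\C^n$. So on each side of $M$, $f^\epsilon$ is the restriction of a function holomorphic across $M$, and therefore
\[
\dbar f^\epsilon=T_{f_\epsilon-f_{-\epsilon}} .
\]
For a test function $\varphi$ on $Q$ we have $f^\epsilon[\varphi]=\int f_{t+\epsilon\operatorname{sgn}t}[\varphi(\cdot,t)]\,dt$. The distributions $f_t$ have one-sided limits at $t=0$, so the integrand is bounded uniformly for small $\epsilon$, by the Banach--Steinhaus theorem. By dominated convergence, $f^\epsilon$ tends to a distribution $\tilde f$ as $\epsilon\downarrow0$. It equals $f$ off $M$ and satisfies
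\begin{equation}\label{canon}
\dbar\tilde f=T_{bf^+-bf^-}.
\end{equation}
In case {\bf (a)} this reads $\dbar\tilde f=0$, so $\tilde f$ is holomorphic.

In case {\bf (b)}, we may shrink $Q$ so that $F$ has finite order $k$. Let $\theta$ be a radial test function on the unit ball with integral $1$. For $z\notin M$ near the given point and $\epsilon=\frac12\dist(z,M)$, the mean value property gives
\[
f(z)=F\big[\epsilon^{-2n}\theta((\cdot-z)/\epsilon)\big]=O(\epsilon^{-2n-k}).
\]
Hence $f^\pm$ have polynomial growth, and (\ref{canon}) applies. The distribution $R=F-\tilde f$ is supported in $M$, and $\dbar R=T_{u'}$ with $u'=u-(bf^+-bf^-)$. As $R$ is locally of finite order, we have locally $t^jR=0$ for some $j\geq1$ \cite[Theorem 2.3.3]{H2}. Since $t\,T_{u'}=0$, it follows that
\[
0=\dbar(t^jR)=j\,t^{j-1}R\;\dbar t ,
\]
so $t^{j-1}R=0$. Descending in $j$, we get $R=0$, and thus $u'=0$. \qed

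\section{Extension of CR distributions}

Sufficiency is proved as in \cite{BDP}, by the usual $\dbar$-argument for the Hartogs phenomenon.

\begin{prop}\label{suff}
If $\Omega^+$ has envelope of holomorphy $\C^n$, then Hartogs extension holds for $\Omega$.
\end{prop}

{\bf Proof:}
Let $u$ be a CR distribution on $M$. Since $\dbar T_u=0$ and $H^1(\C^n,\cO)=0$, there is a distribution $F$ on $\C^n$ with $\dbar F=T_u$. It is holomorphic off $M$. By assumption $F|_{\Omega^+}$ extends to an entire function. Subtracting this function, we may suppose that $F=0$ on $\Omega^+$. By Lemma \ref{jump}\,(b), $-F|_\Omega$ has polynomial growth and boundary value $u$. \qed

\section{Obstructions to extension}

Necessity rests on the following statement, which requires no regularity of the boundary.

\begin{prop}\label{temp}
Let $D\subset\C^n$, $n\geq2$, be a domain. If every $g\in\cO(D)$ of polynomial growth extends to an entire function, then the envelope of holomorphy of $D$ is $\C^n$.
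\end{prop}

\paragraph{Interpolation along a linear subspace.}
For a function $g$ on a Riemann domain $X$, put
\[
\|g\|^2=\int_X|g|^2\rho^6e^{-2|z|^2}d\lambda .
\]
Suppose that $X$ contains $D$ and that $g\in\cO(X)$. For $z\in D$, let $\epsilon=\frac12\min(1,\dist(z,\partial D))$. On the ball of radius $\epsilon$ about $z$ we have $\rho\geq\epsilon$, so the mean value inequality gives
\begin{equation}\label{growth}
|g(z)|\leq C_n\,e^{(|z|+1)^2}\,\epsilon^{-n-3}\,\|g\| .
\end{equation}
In particular, $g|_D$ has polynomial growth whenever $\|g\|<\infty$.

\begin{lem}\label{interp}
Let $X$ be a Stein Riemann domain over $\C^n$, and let $z'=(z_1,\ldots,z_m)$, where $1\leq m\leq n$. Suppose that $v\in C^\infty(X)$ satisfies
\[
I(v):=\int_X\Big(|v|^2+\frac{|\dbar v|^2}{|z'|^{2m}}\Big)\rho^6e^{-|z|^2}d\lambda<\infty .
\]
Then there is $g\in\cO(X)$ with $g=v$ on $\{z'=0\}$ and $\|g\|^2\leq C_nI(v)$.
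\end{lem}

{\bf Proof:}
By (A), $\psi=2m\log|z'|-6\log\rho$ is plurisubharmonic. By (B), there is $w$ with $\dbar w=\dbar v$ and
\[
\int_X\frac{|w|^2}{|z'|^{2m}}\,\rho^6e^{-|z|^2}d\lambda\leq c_nI(v).
\]
Then $g=v-w$ is holomorphic, and so $w$ is continuous. As $|z'|^{-2m}$ is not integrable near any point of $\{z'=0\}$, $w$ vanishes on this set. The bound for $\|g\|$ holds because $\|v\|^2\leq I(v)$ and $|z'|^{2m}e^{-|z|^2}$ is bounded. \qed

{\bf Proof of Proposition \ref{temp}:}
Let $\pi:X\to\C^n$ be the envelope of $D$. By (\ref{growth}), the hypothesis and the identity principle,
\begin{equation}\label{entire}
\text{every $g\in\cO(X)$ with $\|g\|<\infty$ equals $G\circ\pi$ for some $G\in\cO(\C^n)$.}
\end{equation}
The hypothesis is invariant under translations and unitary maps, so we may make such changes of coordinates freely.

{\bf Step 1: $\pi$ is injective.}
Suppose that $x\neq x'$ lie over the same point, which we take as the origin. Choose $v\in C^\infty(X)$ equal to $1$ near $x$, with compact support in a neighborhood of $x$ on which $\pi$ is injective. The support of $\dbar v$ is compact and misses $\pi^{-1}(0)$, so $I(v)<\infty$ for $m=n$. Lemma \ref{interp} gives $g$ with $\|g\|<\infty$, $g(x)=1$ and $g(x')=0$. This contradicts (\ref{entire}).

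{\bf Step 2: $\pi$ is surjective.}
We may now regard $X$ as a domain in $\C^n$. If $X\neq\C^n$, choose coordinates such that $0\notin X$ and the $z_n$-axis meets $X$. Take $m=n-1$ and
\[
v=\frac{\bar z_n}{|z|^2},\qquad\text{so that}\qquad
\dbar v=\frac{|z'|^2\,d\bar z_n-\bar z_n\sum_{j<n}z_j\,d\bar z_j}{|z|^4},\qquad
|\dbar v|=\frac{|z'|}{|z|^3}.
\]
Since $0\notin X$, we have $\rho\leq\min(1,|z|)$, and hence
\begin{equation}\label{bound}
I(v)\leq\int_{\C^n}\big(1+|z'|^{4-2n}\big)e^{-|z|^2}d\lambda .
\end{equation}
This is finite, because $z'$ ranges over $\C^{n-1}$ and $2n-4<2n-2$. By Lemma \ref{interp} and (\ref{entire}), there is an entire function $G$ that equals $v=1/z_n$ on a nonempty open part of the $z_n$-axis. Then $z_nG=1$ on the whole axis, which is absurd at the origin. \qed

{\bf Conclusion of the proof of Theorem \ref{main}:}
Sufficiency is Proposition \ref{suff}. Conversely, assume that Hartogs extension holds, and let $f^+\in\cO(\Omega^+)$ have polynomial growth. Then $bf^+=bf^-$ for some $f^-\in\cO(\Omega)$ of polynomial growth. By Lemma \ref{jump}\,(a), $f^+$ extends to an entire function. Now apply Proposition \ref{temp} to $D=\Omega^+$. \qed

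\section{Localization to collars}

An \emph{outer collar} of $M$ is a domain $C\subset\Omega^+$ for which $\overline\Omega\cup C$ is open.

\begin{thm}\label{collar}
Let $C$ be any outer collar of $M$. Hartogs extension holds for $\Omega$ if and only if every $f\in\cO(C)$ extends holomorphically to $\overline\Omega\cup C$.
\end{thm}

By maximality of the envelope, the second condition means that the embedding of $C$ into its envelope extends to a lifting of $\overline\Omega\cup C$. This is the formulation in \cite[Theorem 4.1]{BDP}.

{\bf Proof:}
The open sets $W=\overline\Omega\cup C$ and $\Omega^+$ cover $\C^n$, and their intersection is $C$. Since $H^1(\C^n,\cO)=0$, every $f\in\cO(C)$ can be written as $f_1-f_2$ with $f_1\in\cO(W)$ and $f_2\in\cO(\Omega^+)$. If Hartogs extension holds, $f_2$ extends to $\C^n$ by Theorem \ref{main}, so $f$ extends to $W$.

Conversely, if $f\in\cO(\Omega^+)$ and $f|_C$ extends to $W$, the two functions glue to an entire function. So Theorem \ref{main} applies again. \qed

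\section{Generalisation to Stein manifolds}

\begin{thm}\label{stein}
Theorems \ref{main} and \ref{collar} hold for domains in any connected Stein manifold $Y$ of dimension at least $2$.
\end{thm}

{\bf Proof:}
To say that the envelope of $\Omega^+$ is $Y$ means that all functions in $\cO(\Omega^+)$ extend to $Y$. Lemma \ref{jump} is local, and the only global property of $\C^n$ used in Sections 3 and 5 was $H^1(\C^n,\cO)=0$. So only Proposition \ref{temp} needs to be adapted. Let $D\subset Y$ be a domain whose holomorphic functions of polynomial growth extend to $Y$. We show that every $f\in\cO(D)$ extends to $Y$.

Embed $Y$ as a closed submanifold of some $\C^N$. There are a Stein neighborhood $U$ of $Y$ and a holomorphic retraction $r:U\to Y$; see \cite{DG} and \cite[Sections 3.1--3.3]{Fo}. For a domain $V\subset Y$, let $V'\subset\C^N$ be the component of $r^{-1}(V)$ that contains $V$. Since $r$ is locally Lipschitz, each point of $\partial D$ has a neighborhood in which
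\[
\dist(z,\partial D')\geq c\dist(z,Y\setminus D)\qquad(z\in D)
\]
for some $c>0$. Applying (\ref{growth}) to $D'$, we obtain:

$(*)$ \emph{If $X$ is a Riemann domain over $\C^N$ containing $D'$, and $g\in\cO(X)$ has $\|g\|<\infty$, then $g|_D$ has polynomial growth and hence extends to $Y$.}

First let $\pi:X\to\C^N$ be the envelope of $D'$, and let $Z$ be the component of $\pi^{-1}(Y)$ that contains $D$. As a closed submanifold of $X$, $Z$ is Stein, and $\pi:Z\to Y$ is locally biholomorphic. Every $f\in\cO(D)$ extends to $Z$, because $f\circ r$ extends to $X$. By $(*)$, each $g\in\cO(X)$ with $\|g\|<\infty$ agrees on $Z$ with $G\circ\pi$ for some $G\in\cO(Y)$. Step 1 of Section 4 therefore shows that $\pi|_Z$ is injective. So we may regard $Z$ as a Stein domain in $Y$, and it remains to prove that $Z=Y$.

Otherwise there are points $a_j\in Z$ tending to a point of $Y\setminus Z$, which we take as the origin. The domain $Z'$ contains $D'$ and misses $0$. It is Stein, because the graph of $r|_{Z'}$ is a closed submanifold of $U\times Z$. Apply the construction of Step 2 to $X=Z'$, with the complex line through $0$ and $a_j$ as the last coordinate axis. The norm $\|\cdot\|$ is unaffected by unitary changes of coordinates, and the bound (\ref{bound}) does not depend on $j$. We get $g_j\in\cO(Z')$ with
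\[
\sup_j\|g_j\|<\infty,\qquad |g_j(a_j)|=1/|a_j|\longrightarrow\infty .
\]
On the other hand, by $(*)$ every $g$ in the Hilbert space $\{g\in\cO(Z'):\|g\|<\infty\}$ agrees on $Z$ with a function in $\cO(Y)$. So the sequence $g(a_j)$ is bounded for each such $g$. The Banach--Steinhaus theorem gives $|g(a_j)|\leq C\|g\|$ with $C$ independent of $g$ and $j$. Taking $g=g_j$, we reach a contradiction. \qed

\end{document}
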